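# A short proof of the discrete Richman recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The central theorem of Develin and Payne's *Discrete bidding games* determines, by a recursion, how many chips a player needs to win. We prove it from the rules of the game in under a page. One bid serves both players and all parities. The proof uses no induction on the length of the game, no truncation and no preliminary monotonicity lemmas, and it works on arbitrary graphs. It also shows that the printed formula needs a small correction at zugzwang positions. Stability and eventual periodicity for finite games follow as corollaries.

## 1. The theorem

### Rules

Alice and Bob play on a directed graph whose vertices are *positions*. Each edge is a move for Alice or a move for Bob. The graph may be infinite, and may have cycles and infinite degrees. As the recursion presupposes, both players have a move at every nonterminal position. (If being unable to move ends the game, record this as a move to a terminal position.)

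Alice wins if play reaches one of her designated terminal positions. Bob *stops* her if play ends elsewhere or continues forever.

The players share $k$ chips, and one of them holds the *tie-breaking advantage* $*$. In each round they simultaneously bid whole numbers of their own chips, and the higher bid wins. In a tie, the holder of $*$ either wins the bid and hands over $*$, or loses the bid and keeps $*$. The winner pays the bid to the loser and decides who makes the next move.

### The Develin–Payne recursion

Order the possible holdings as $0<0^*<1<1^*<\cdots$. Develin and Payne [DP, §3.4] show that each position $v$ has a threshold $f(v)$: Alice can force a win from $v$ exactly when she holds at least $f(v)$. The value $k+1$ means that she never can.

Let $f_A(v)$ be the minimum of $f$ over Alice's moves from $v$, and $f_B(v)$ the maximum over Bob's. Write $|a|=|a^*|=a$. Their Theorem 3.7 states that, at a nonterminal position of a locally finite game,

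$$
f=\left\lfloor\frac{|f_A|+|f_B|}{2}\right\rfloor+\varepsilon,\qquad
\varepsilon=\begin{cases}
0&\text{if }|f_A|+|f_B|\text{ is even and }f_A\text{ is unstarred},\\
1&\text{if }|f_A|+|f_B|\text{ is odd and }f_A\text{ is starred},\\
*&\text{otherwise.}
\end{cases}\tag{1}
$$

At a *zugzwang* position, where $f_A>f_B$, the two quantities must be interchanged in (1). Section 4 shows that the statement is false without this correction.

### The form we prove

Count each chip as $2$ and the advantage as $1$, and call a player's total her *wealth*. Put $N=2k+2$, so that the two wealths add up to $N-1$. A *state* $(v,x)$ consists of a position and Alice's wealth. Define

$$
\mu(p,q)=\lceil p/2\rceil+\lfloor q/2\rfloor .
$$

Let $S$ be a function from positions to $\{0,\dots,N\}$. For nonterminal $v$, let $S_A(v)$ be the minimum of $S$ over Alice's moves and $S_B(v)$ the maximum over Bob's. Set

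$$
\Phi S(v)=\mu(p,q),\quad\text{where } p\le q \text{ are } S_A(v),\,S_B(v) \text{ in increasing order.}
$$

This number lies between $p$ and $q$.

**Theorem 1.** *For every game and every $k$ there is a function $T$ from positions to $\{0,\dots,N\}$ with the following properties.*

1. *From $(v,x)$, Alice has a winning strategy if $x\ge T(v)$, and Bob has a strategy that stops her if $x<T(v)$.*
2. *$T=0$ at Alice's terminal positions, $T=N$ at the other terminal positions, and $T=\Phi T$ at all nonterminal positions.*

To recover (1), write $p=2a+\sigma$ and $q=2b+\tau$ with $\sigma,\tau\in\{0,1\}$. Then $\mu(p,q)=a+b+\sigma$. This exceeds $2\lfloor (a+b)/2\rfloor$ by $0$ if $a+b$ is even and $\sigma=0$, by $2$ (a chip) if $a+b$ is odd and $\sigma=1$, and by $1$ (the advantage) otherwise. So $T=\Phi T$ is exactly (1), with the zugzwang correction.

## 2. Earlier proofs, and what is new

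The real-valued recursion is due to Richman; see Lazarus, Loeb, Propp and Ullman [LLPU]. For discrete bidding there are two established methods, as summarized by Avni and Murra [AM].

**Backward induction.** The proof in [DP] has four stages.

1. Two strategy-simulation lemmas show that thresholds exist. They say that $*$ never hurts and that it is worth no more than a chip.
2. Local finiteness reduces the problem to bounded truncations.
3. Bounded games are treated by induction on their length.
4. The inductive step has four parity cases, each with bids for both players. One case is written out.

Avni and Sadhukhan [AS25, §3] give a detailed proof along these lines for finite graphs on which both players have the same moves. They also observe that the recursion can have several solutions. They extend it to parity objectives there, and to energy and mean-payoff objectives in [AS26].

**Local determinacy.** Aghajohari, Avni and Henzinger [AAH] analyze the matrix of outcomes of all pairs of bids, together with an auxiliary turn-based game. This proves determinacy, and hence the existence of thresholds, but it does not give the recursion.

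**This paper.** The proof below removes all four stages of the first method and needs no bidding matrix. It rests on two observations, which I have not found in this literature.

- The parity cases disappear if a player decides *how many chips to keep* and stakes everything else. With the closed form $\mu$, this bid is verified by one inequality.
- The existence of thresholds and the recursion can be proved together. Let $T(v)$ be the point from which *all* wealths win for Alice. Her bid gives $T\le\Phi T$, and this is exactly the inequality that lets Bob keep her below $T$ forever.

The two simulation lemmas become consequences, and local finiteness is no longer assumed.

Some ingredients are known. Counting $*$ as half a chip is implicit in the arithmetic of [AS25], which also uses the symmetry between the players. Letting the defender remain forever outside the attacker's winning region is the argument of Gale and Stewart [GS], applied to bidding games in [AAH]. No result from these papers is used in the proof.

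## 3. The proof

**Lemma 2.** *Let $0\le p\le q$ be integers. A player with wealth $x\ge\mu(p,q)$ can bid so that, after payment, her wealth is at least $p$ if she wins the bid and at least $q$ if she loses it.*

*Proof.* If $x\ge q$, she bids $0$ and does not use the advantage, so she pays nothing.

Otherwise $p<q$, because $\mu(q,q)=q$. Hence $c=\lceil p/2\rceil$ is at most $\lfloor q/2\rfloor$, and so $x\ge 2c$. She **keeps $c$ chips and stakes everything else**: she bids her other chips, and uses the advantage in a tie if she has it. Her stake is worth $x-2c$.

If she wins, she still has at least $2c\ge p$. If she loses, she receives either more chips than she bid, or equally many together with the advantage, which then was not hers. Either payment is worth more than her stake, so her new wealth is at least

$$
x+(x-2c)+1=2(x-c)+1\ \ge\ 2\lfloor q/2\rfloor+1\ \ge\ q.\qquad\blacksquare
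$$

*Proof of Theorem 1.* Let $S$ be any function from positions to $\{0,\dots,N\}$. Consider one round, leading from a nonterminal state $(v,x)$ to a state $(w,x')$. Let $p\le q$ be as in the definition of $\Phi S(v)$.

> **(A)** If $x\ge\Phi S(v)$, Alice can force $x'\ge S(w)$.
>
> **(B)** If $x<\Phi S(v)$, Bob can force $x'<S(w)$.

For (A), Alice bids as in Lemma 2, and minimizes $S$ if she is to move. Then $S(w)\le S_A(v)$ if she moves, and $S(w)\le S_B(v)$ if Bob moves. So if she loses the bid, $S(w)\le q\le x'$. If she wins it, she chooses the mover so that $S(w)\le p\le x'$.

Statement (B) is (A) with the players exchanged and $N-S$ in place of $S$. Indeed, since $N$ is even, Bob's wealth satisfies

$$
N-1-x\ \ge\ N-\mu(p,q)=\mu(N-q,\,N-p).
$$

So he can force $N-1-x'\ge N-S(w)$.

Now define $T(v)$ as the least $t\in\{0,\dots,N\}$ such that Alice has a winning strategy from every state $(v,x)$ with $x\ge t$. The value $t=N$ qualifies vacuously. The terminal values are as claimed. Apply (A) and (B) with $S=T$.

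By (A), Alice wins from every nonterminal state with $x\ge\Phi T(v)$. Hence $T\le\Phi T$.

Consequently $x<T(v)$ implies $x<\Phi T(v)$, and by (B) Bob can preserve the inequality $x<T(v)$ in every round. This stops Alice, since $T=0$ at her terminal positions. Part 1 follows.

Finally, if $x<\Phi T(v)$, then (B) lets Bob reach a state with $x'<T(w)$, from which he stops Alice. So no such $x$ wins for her, and $T\ge\Phi T$. $\blacksquare$

## 4. The zugzwang correction is necessary

In units of wealth, the printed formula (1) is $\mu(T_A,T_B)$. Interchanging the arguments of $\mu$ changes its value exactly when they have different parities. By Theorem 1, the printed formula therefore fails exactly when $f_A>f_B$ and just one of the two is starred.

This does happen. Take $k=0$. At $v$, let Alice's only move lead to a win for Bob, and let Bob's only move lead to the game "whoever moves next wins". Then $f_A(v)=1$ and $f_B(v)=0^*$, so the printed formula gives $f(v)=0^*$.

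But Alice loses holding $0^*$. Both bids must be $0$.

- If she concedes the tie, Bob makes her move, and she loses.
- If she uses the advantage, she must make Bob move. He then holds the advantage and wins the next round.

Thus $f(v)=1$, in agreement with $\mu(1,2)=2$. Games without zugzwang are unaffected.

## 5. Consequences

Nothing in this section is needed for Theorem 1.

The two simulation lemmas [DP, Lemmas 3.1 and 3.2] say that a win with wealth $x$ implies a win with wealth $x+1$. This is immediate from part 1. The proof also identifies $T$ as the greatest solution of the recursion (compare [AS25]), so the recursion determines the thresholds even when there are cycles.

**Corollary 3.** *Suppose $S$ takes values in $\{0,\dots,N\}$, vanishes at Alice's terminal positions, and satisfies $S\le\Phi S$ at nonterminal positions. Then $S\le T$.*

*Proof.* By (B), Bob can preserve $x<S(v)$ in every round, which stops Alice. $\blacksquare$

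We next recover the behaviour of finite games with many chips [DP, §§3.5–3.6], without analyzing any further bids.

Let the graph be finite. Put $R_0=0$ at Alice's terminal positions and $R_0=1$ elsewhere. Keep the terminal values fixed, and set $R_{n+1}=\frac12\big((R_n)_A+(R_n)_B\big)$ at nonterminal positions. The decreasing limit $R$ is the *Richman value* [LLPU; DP, §3.3]. It satisfies $R=\frac12(R_A+R_B)$.

Moreover, $R$ is the greatest $[0,1]$-valued function $r$ that vanishes at Alice's terminal positions and satisfies $r\le\frac12(r_A+r_B)$ at nonterminal ones. Indeed, such a function satisfies $r\le R_n$ for all $n$, by induction.

A move of Alice is *stable* if it minimizes $R$, and a move of Bob is *stable* if it maximizes $R$. Write $T_k$ for the threshold with $k$ chips.

**Corollary 4.** *In a finite game:*

- *(a) $T_k/N\to R$ as $k\to\infty$.*
- *(b) For large $k$, the strategies in Theorem 1 can be chosen to use only stable moves.*
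- *(c) If $M$ is a positive integer and $MR$ is integer-valued, then $T_{k+M}=T_k+2MR$ for large $k$.*

*Proof.* (a) The value $\mu(p,q)$ is within $\frac12$ of $\frac12(p+q)$. So $T_k\le NR_n+n/2$ by induction on $n$, and hence $\limsup T_k/N\le R$.

For the lower bound, put $\Delta=\frac12|R_B-R_A|$. Choose $C>0$ with $C\Delta^2\ge2$ wherever $\Delta\ne0$. For $N\ge C$, the function $\psi(t)=(N-C)t+Ct^2$ increases from $0$ to $N$ on $[0,1]$. Let $S=\lfloor\psi(R)\rfloor$. Where $\Delta=0$ we have $\Phi S=S$. At the other nonterminal positions,

$$
\Phi S\ \ge\ \tfrac12\big(\psi(R_A)+\psi(R_B)\big)-\tfrac32=\psi(R)+C\Delta^2-\tfrac32\ \ge\ S.
$$

Corollary 3 gives $T_k\ge S\ge NR-C/4-1$.

(b) Call $S$ *aligned* if $R(u)<R(w)$ implies $S(u)<S(w)$. By (a), $T_k$ is aligned for large $k$. Bob's moves in Section 3 maximize $T_k$, so they are stable.

For Alice, delete her unstable moves, and let $R'$ and $T'_k$ belong to the resulting game. We show that $R'=R$ by a maximum principle of the kind used in [LLPU]. Since $R$ solves the new averaging equations, $R\le R'$.

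Suppose $R'-R$ has a positive maximum, and let $U$ be the set where it is attained. Positions in $U$ are nonterminal. At any of them, comparing the two averaging equations shows that all of Alice's stable moves, and at least one of Bob's, stay in $U$. For small $\eta>0$, the function $r=R+\eta\mathbf 1_U$ is then $[0,1]$-valued and satisfies $r\le\frac12(r_A+r_B)$ in the original game. This contradicts the maximality of $R$.

By (a), $T'_k$ is therefore aligned for large $k$. Its minimum over all of Alice's original moves is attained at a stable move, so it solves the original recursion. Corollary 3 gives $T'_k\le T_k$. Thus whenever Alice can win, she can win with stable moves.

(c) If $S$ is aligned, adding $2MR$ preserves the order of its values, and increases $S_A$ and $S_B$ by $2MR_A$ and $2MR_B$. Since $\mu(p+2i,q+2j)=\mu(p,q)+i+j$ for integers $i,j$,

$$
\Phi(S+2MR)=\Phi S+2MR.
$$

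For large $k$, both $T_k$ and $T_{k+M}-2MR$ are aligned and take values in $\{0,\dots,N\}$. This follows from (a) and the bounds $0\le T_{k+M}\le N+2M$. Hence $T_k+2MR$ solves the recursion for $k+M$ chips, and $T_{k+M}-2MR$ solves it for $k$ chips. Applying Corollary 3 to each gives equality. $\blacksquare$

The analysis of Tic-Tac-Toe in [DP, §6] applies the recursion to one particular game. We do not revisit its case analysis.

## References

[AAH] M. Aghajohari, G. Avni and T. A. Henzinger, Determinacy in discrete-bidding infinite-duration games, *Logical Methods in Computer Science* 17(1) (2021), 10:1–10:23.

[AM] G. Avni and F. Murra, Multi-player discrete-bidding games; determinacy, equilibria, and complexity, arXiv:2607.27456 (2026).

[AS25] G. Avni and S. Sadhukhan, Computing threshold budgets in discrete-bidding games, *TheoretiCS* (2025), Article 5; arXiv:2210.02773.

[AS26] G. Avni and S. Sadhukhan, Mean-payoff and energy discrete-bidding games, *CSL 2026*, LIPIcs 363, Article 32; arXiv:2509.00506.

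[DP] M. Develin and S. Payne, Discrete bidding games, *Electronic Journal of Combinatorics* 17(1) (2010), R85; arXiv:0801.0579.

[GS] D. Gale and F. M. Stewart, Infinite games with perfect information, in *Contributions to the Theory of Games II*, Annals of Mathematics Studies 28 (1953), 245–266.

[LLPU] A. J. Lazarus, D. E. Loeb, J. G. Propp and D. Ullman, Richman games, in *Games of No Chance*, MSRI Publications 29 (1996), 439–449; arXiv:math/9502222.
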